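# Blown-up pentagons: a short disproof of three conjectures on equistable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič and Trotignon proved that general partition graphs, strongly equistable graphs and equistable graphs form three different classes, even among complements of line graphs of triangle-free graphs. We give a short self-contained proof. Both separations come from blow-ups of the 5-cycle, and the only combinatorial step is to shift weight around one 4-cycle. The same step shows that strongly equistable graphs are not closed under substitution, contrary to a further conjecture of Mahadev, Peled and Sun.

## 1. Introduction

Graphs are finite, simple and nonempty. A *weighting* of a graph $G$ is a function $w:V(G)\to(0,\infty)$ such that every maximal stable set $S$ has total weight $w(S)=1$.

- $G$ is *equistable* [6] if some weighting gives weight $1$ only to the maximal stable sets.
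- $G$ is *strongly equistable* [3] if, for every $\gamma\le 1$ and every nonempty $T\subseteq V(G)$ that is not a maximal stable set, some weighting has $w(T)\ne\gamma$.
- $G$ is a *general partition graph* if it is the intersection graph of nonempty subsets $U_x$ of a finite set $U$, such that $\{U_x:x\in S\}$ partitions $U$ for every maximal stable set $S$.

A clique is *strong* if it meets every maximal stable set. A general partition graph has a strong clique, namely $\{x:u\in U_x\}$ for any $u\in U$.

It was known [3, 4] that
$$\text{general partition}\ \subseteq\ \text{strongly equistable}\ \subseteq\ \text{equistable}.$$
Three conjectures asserted that every equistable graph is strongly equistable (Mahadev, Peled and Sun [3]), is a general partition graph (Orlin, see [4]), and has a strong clique (Miklavič and Milanič [4]). Milanič and Trotignon [5] disproved all three. We prove their result in the following form.

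**Theorem 1.** *Among complements of line graphs of triangle-free graphs there are*

*(a) infinitely many strongly equistable graphs with no strong clique;*

*(b) infinitely many equistable graphs with no strong clique that are not strongly equistable.*

*Hence both inclusions above are proper, and all three conjectures are false.*

### Previous proofs

We refer throughout to the arXiv version of [5]. Its proof has four steps.

1. It defines *bad* graphs by a parity condition on the chords of an odd Hamiltonian cycle. It weights them by explicitly solving a linear system with rationally independent parameters. Certain circulants then give infinitely many equistable graphs with no strong clique.
2. It checks that a 9-vertex graph is bad, using a table of 21 cases.
3. It uses a basis of the kernel of the incidence matrix to show that this graph gives an example for (b).
4. It obtains an example for (a) by a separate case analysis of an 11-vertex circulant.

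Boros, Chiarelli and Milanič [1] shortened step 3 to a signed count of stars. I know of no other simplification. See [2] for further background.

### What is new

Section 2 replaces all four steps by one construction and one short observation about vertices with equal neighbourhoods (Lemma 3). It proves (a) and (b) together, gives infinite families for both, and uses no external result.

Three ideas come from [5]: passing to complements of line graphs, using odd order to exclude strong cliques, and shifting weight around even cycles. Lemma 2 is a form of the dimension argument of [3].

The later sections are not needed for Theorem 1. Section 3 gives short proofs of the theorem of [5] on bad graphs and of its particular examples, which are smaller than ours. Section 4 uses Lemma 3 to disprove the substitution conjecture of [3]. That conjecture is listed as open in [5], and I know of no earlier resolution.

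## 2. Proof of Theorem 1

Suppose that $G$ has a weighting. Call a nonempty set $T\subseteq V(G)$ *rigid* if $w(T)$ is the same for all weightings $w$.

**Lemma 2.** *Let $G$ have a weighting.*

*(i) $G$ is strongly equistable if and only if every rigid set of weight at most $1$ is a maximal stable set.*

*(ii) $G$ is equistable if every rigid set of weight exactly $1$ is a maximal stable set.*

*Proof.* Part (i) restates the definition. For (ii), let $A$ be the affine space of all real functions on $V(G)$ that give each maximal stable set weight $1$. The weightings form a nonempty open subset of $A$. For each other set $T$, the hypothesis shows that $w(T)=1$ defines a proper, possibly empty, affine subspace of $A$. Finitely many such subspaces cannot cover a nonempty open set. ∎

Let $H$ be a triangle-free graph of minimum degree at least $2$, and let $G=\overline{L(H)}$. The vertices of $G$ are the edges of $H$, and two are adjacent when they are disjoint. A *star* is the set of all edges at a vertex of $H$.

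Since $H$ has no triangle, pairwise intersecting edges have a common vertex. By the degree condition, no star is contained in another. So the maximal stable sets of $G$ are the stars of $H$, and the strong cliques of $G$ are the perfect matchings of $H$.

A *blow-up* of a graph replaces each vertex by a nonempty stable set, called a *part*. It replaces each edge by all the edges between the two corresponding parts, and these edges form a *block*.

**Lemma 3.** *Let $H$ as above be a blow-up, and let $G$ have a weighting. Then every rigid set $T$ that contains no star is a union of blocks.*

*Proof.* Let $ux\in T$, and let $u'\ne u$ lie in the same part as $u$. Since $T$ does not contain the star at $u$, there is an edge $uy\notin T$. In any weighting, add a small $\varepsilon>0$ to $ux$ and $u'y$, and subtract $\varepsilon$ from $uy$ and $u'x$. The result is again a weighting. The weight of $T$ would increase unless $u'x\in T$, so $u'x\in T$.

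Thus either end of an edge of $T$ can be moved within its part without leaving $T$. Hence $T$ contains the whole block of each of its edges. ∎

*Proof of Theorem 1.* Choose $m_0,\dots,m_4\in\{\frac12,\frac32,\frac52,\dots\}$, with at most one equal to $\frac12$. Indices are taken modulo $5$. Let $H$ be the blow-up of the 5-cycle with parts $V_i$ of size
$$|V_i|=m_{i-1}+m_i,$$
and let $E_i$ be the block between $V_i$ and $V_{i+1}$. Then $H$ is triangle-free and has minimum degree at least $2$. Its order $\sum_i 2m_i$ is odd, so $G=\overline{L(H)}$ has no strong clique.

Spread weight $m_i$ evenly over $E_i$. Each star at a vertex of $V_i$ gets weight $(m_{i-1}+m_i)/|V_i|=1$, so $G$ has a weighting. For an arbitrary weighting $w$, adding the stars at $V_i$ gives
$$w(E_{i-1})+w(E_i)=m_{i-1}+m_i .$$
So each of the five numbers $w(E_i)-m_i$ is the negative of the previous one. Since $5$ is odd, they all vanish. Thus $E_i$ is rigid, of weight $m_i$.

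Now let $T$ be a rigid set of weight at most $1$. If $T$ contains a star, it equals that star, because weights are positive. Otherwise $T$ is a union of blocks by Lemma 3, so it is a single block of weight $\frac12$.

By Lemma 2, $G$ is therefore equistable, and it is strongly equistable if and only if no $m_i$ equals $\frac12$. In both cases $G$ can be arbitrarily large. ∎

For example, part sizes $(3,3,3,3,3)$ give (a), and part sizes $(2,2,3,3,3)$ give (b).

**Remark.** The two known inclusions also follow from Lemma 2. The second is immediate. For the first, every positive probability distribution $p$ on $U$ gives a weighting $w(x)=p(U_x)$. Let $T$ be rigid of weight $\gamma\le1$. The integer-valued function $c(u)=|\{x\in T:u\in U_x\}|$ has mean $\gamma$ under every such $p$. So $c$ is constant, and $c\equiv\gamma=1$ because $\gamma>0$. The sets $U_x$ with $x\in T$ thus partition $U$, and $T$ is a maximal stable set.

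## 3. Bad graphs and the original examples

A graph $H$ of minimum degree at least $2$ is *equistarable* if, for some positive edge weights, the sets of weight $1$ are exactly the stars. Here triangles are allowed. We define weightings and rigid sets with stars in place of maximal stable sets. The proof of Lemma 2(ii) applies unchanged.

Let $C$ be an odd Hamiltonian cycle of $H$. Deleting two disjoint edges $e,e'$ from $C$ leaves a path $P$ of even length and a path $Q$ of odd length. Following [5], $H$ is *bad* if $C$ can be chosen so that every such pair $e,e'$ admits a chord $f$ of one of two types:

1. $f$ joins two vertices of $P$ at even distance along $P$;
2. $f$ joins a vertex of $Q$ to a vertex of $P$ at odd distance along $P$ from its ends.

**Theorem 4** ([5, Theorem 1]). *Every bad graph is equistarable.*

*Proof.* Each chord $f$ forms an even cycle with exactly one of the two arcs of $C$ between its ends. Let $z_f$ be alternately $+1$ and $-1$ on this cycle, with $z_f(f)=1$, and $0$ elsewhere. Let $h$ be $\frac12$ on $C$ and $0$ on the chords. Then $h+\sum_f\varepsilon_fz_f$ is a weighting for all sufficiently small positive numbers $\varepsilon_f$. So a rigid set $T$ of weight $\gamma$ satisfies
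$$|T\cap C|=2\gamma,\qquad z_f(T)=0\ \text{ for every chord } f. \tag{$*$}$$
Since $z_f$ vanishes on the chords other than $f$, the set $T\cap C$ determines $T$.

Let $\gamma=1$ and $T\cap C=\{e,e'\}$. If $e$ and $e'$ meet at $v$, then $T$ is the star at $v$, since that star is rigid and has the same edges on $C$. Otherwise take a chord $f$ as in the definition.

For type 1, the even cycle of $f$ runs through $e,Q,e'$. Hence $z_f(e)=z_f(e')=\pm1$, and $|z_f(T)|\ge2-1$.

For type 2, the even cycle contains exactly one of $e,e'$, and a subpath of $P$ of odd length separates that edge from $f$. Hence that edge has sign $+1$, and $z_f(T)\ge1$.

Both cases contradict $(*)$, so Lemma 2(ii) applies. ∎

The examples of [5] follow quickly. They have odd order, so the complements of their line graphs have no strong clique.

**The circulants.** For odd $n\ge11$, join two elements of $\mathbb Z_n$ when they differ by $\pm1$ or $\pm3$, and let $C=(0,1,\dots,n-1)$. This graph $H$ has no triangle, because a sum of three such differences is odd and has absolute value at most $9$. It is bad: if $P=(0,1,\dots,2k)$, then the chord $\{1,-2\}$ has type 2. So every rigid set of weight $1$ is a star.

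By $(*)$, a rigid set $T$ of weight less than $1$ would contain exactly one edge of $C$, say $\{0,1\}$. But then $z_f(T)\ge1$ for $f=\{-1,2\}$. Hence $\overline{L(H)}$ is strongly equistable.

**The 14-vertex example.** Let $H$ be the cycle $(1,2,\dots,9)$ with chords $25,58,37,61,94$. Only the edges $19$ and $37$ join vertices of equal parity. Neither lies in a triangle, so $H$ is triangle-free. To see that $H$ is bad, note that every vertex lies on a chord, and let $P=(i,i+1,\dots)$, modulo $9$.

- If $P$ has length $2$, a chord at $i+1$ has type 2.
- If $P$ has length $4$, a chord at $i+1$ or $i+3$ has type 2, since $\{i,i+3\}$ and $\{i+1,i+4\}$ are never both chords.
- If $P$ has length $6$, one of its first three vertices is some $j\in\{3,6,9\}$, and the chord $\{j,j+4\}$ has type 1.

Finally, as in [1], add the five stars at odd vertices and subtract the four at even vertices. This gives $w(19)+w(37)=\frac12$ for every weighting. So $\overline{L(H)}$ is equistable but not strongly equistable.

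## 4. The substitution conjecture

Mahadev, Peled and Sun [3] also conjectured that strongly equistable graphs are closed under substitution (see [5, Section 6]). Substituting $K_2$ for a vertex $e$ means adding a new vertex $e'$ adjacent exactly to $e$ and its neighbours. Since $K_2$ is strongly equistable, the following theorem disproves the conjecture.

**Theorem 5.** *There is a strongly equistable graph $G$ with a vertex $e$ such that substituting $K_2$ for $e$ gives a graph that is not equistable.*

*Proof.* Take two disjoint 5-cycles $a_0\dots a_4$ and $b_0\dots b_4$, and add the edge $a_0b_0$. Let $H$ be the blow-up in which the parts $a_0,\dots,a_4$ have sizes $3,2,1,1,2$ and every part $b_i$ has size $3$. Put $G=\overline{L(H)}$. Let $e$ be the only edge in the block $a_2a_3$, and let $D$ be the block $a_0b_0$.

For $0<t<\frac12$, give $D$ total weight $1-2t$, and give the other blocks the following totals.

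| $i$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $a_ia_{i+1}$ | $1+t$ | $1-t$ | $t$ | $1-t$ | $1+t$ |
| $b_ib_{i+1}$ | $1+t$ | $2-t$ | $1+t$ | $2-t$ | $1+t$ |

The totals at each part add up to its size. So spreading them evenly over the blocks gives a weighting.

Suppose that $T$ is rigid, has weight at most $1$, and is not a star. Then $T$ contains no star, so it is a union of blocks by Lemma 3. Their totals add up to a number at most $1$ that does not depend on $t$. Every total except that of $\{e\}$ has constant term at least $1$, so $T$ contains at most one block other than $\{e\}$. No single total is constant, so $T$ consists of $e$ and a block of total $1-t$. But this set is the star at $a_2$ or at $a_3$, a contradiction. By Lemma 2(i), $G$ is strongly equistable.

Now let $G'$ be obtained by substituting $K_2$ for $e$, and let $w$ be any weighting of $G'$. Every star of $H$ is still a maximal stable set in $G'$. So is every set obtained from a star containing $e$ by replacing $e$ with $e'$. Hence $w(e')=w(e)$.

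Add the five stars in the parts $a_0,a_2,a_3$ and subtract the four in the parts $a_1,a_4$. This gives $w(D)+2w(e)=1$. So $D\cup\{e,e'\}$ has weight $1$, although $e$ and $e'$ are adjacent. Thus $G'$ is not equistable. ∎
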